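\documentclass[onecolumn,notitlepage,pra,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\dn}[1]{\|#1\|_\diamond}

\begin{document}

\title{Sample-optimal process tomography of noisy shallow circuits with tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

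\begin{abstract}
Tensor networks can reconstruct noisy quantum circuits from random single-qubit
preparations and measurements. The available guarantees for the whole channel,
however, require either unitary gates or an assumed decay of conditional mutual
information along a chain. Here we prove that the same data determine every
constant-depth $N$-qubit circuit whose noisy gates are invertible as linear maps,
with bounded inverses, on any graph of bounded degree. The noise may be unknown,
non-unital, gate-dependent and of any fixed strength. A closed-form tensor network
reaches diamond-norm error $\varepsilon$ from $O(N^2/\varepsilon^2)$ shots, in time
linear in the size of the data set. No protocol that measures after each use of the
circuit needs fewer. If each qubit undergoes some depolarization at a fixed rate,
the same estimate is completely positive and needs only $O(N/\varepsilon^2)$ shots,
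which is optimal among all quantum protocols. Without invertibility, exponentially
many shots can be necessary at depth three.
\end{abstract}

\maketitle

{\bf Introduction.}
Quantum processors apply many gates in parallel, so their errors are properties of a
channel on many qubits. Quantum process tomography (QPT) determines this
channel~\cite{Chuang}, at a cost that in general is exponential in the number $N$ of
qubits. Torlai \emph{et al.}~\cite{Torlai} proposed to avoid this cost by writing the
Choi matrix as a locally-purified density operator (LPDO) and fitting it, by maximum
likelihood, to random Pauli preparations and measurements. Their simulations reached
process fidelities above $0.99$ for unitary circuits on up to 10 qubits and for a
weakly damped 5-qubit circuit. For simple unitary circuits they observed a sample size
consistent with linear growth in $N$. The method has since been adapted to noise
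characterization, including on two-dimensional hardware~\cite{Mangini,Fernandez}. It
is a heuristic, with no bound on the data or the time that it needs.

Two rigorous results come closest to providing such bounds. Huang
\emph{et al.}~\cite{Huang} learn any constant-depth \emph{unitary} circuit from the same
data, to diamond-norm error $\varepsilon$, with $O(N^2\log N/\varepsilon^2)$ shots and
polynomial time. Liu and Wild~\cite{LiuWild} treat noisy channels on a \emph{chain},
under the hypothesis that the conditional mutual information of the Choi state decays
exponentially with some length $\xi$. They bound the trace distance between Choi
states, using $(N/\varepsilon)^{c_2\xi+c_3}$ shots up to logarithms, where $c_2$ and
$c_3$ are constants. They expect the hypothesis to hold for weakly noisy shallow
circuits, but leave this unproved.

Other guarantees address different tasks. They cover noise of low Pauli
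weight~\cite{Crupi}, expectation values of random noisy circuits~\cite{LiCY}, and local
Lindblad generators probed at short times~\cite{Lewis,Mobus,Arad}. Mixed \emph{states}
can be learned under rank or factorization conditions in one
dimension~\cite{Baumgratz,Fanizza,Votto}, or if they have a preparation that local
physical operations can reverse~\cite{Hu}. Depolarized outputs of shallow channel
circuits are learnable from polynomially many single copies in one dimension, but in
general not in two~\cite{LiYeDeng}.

In this work we determine the optimal dependence on $N$ and $\varepsilon$ for
tomography of noisy shallow circuits, in diamond norm and in any geometry. We assume
that the gates are invertible as linear maps. The inverses need not be physical, and
the assumption holds for amplitude damping, dephasing, depolarization and any
finite-time Lindblad evolution of the qubits of a gate. Our construction builds on the
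swap identity that was used for unitaries in Refs.~\cite{Arrighi,Huang}. For noisy
circuits this identity involves an unphysical map of exponentially large norm, and the
main step is to show that statistical errors are not amplified by it. We then show
that a small amount of depolarization lowers the cost from quadratic to linear in $N$.
The work is analytical, and we report no simulations.

\medskip
{\bf Quantum process tomography.}
We use the data of Ref.~\cite{Torlai}. Let $\rho_1,\dots,\rho_6$ be the projectors on
the Pauli eigenstates, and let $\rho_{\bm\alpha}=\bigotimes_k\rho_{\alpha_k}$. In one
\emph{shot} we draw $\bm\alpha$ uniformly, apply the unknown channel $\cE$ to
$\rho_{\bm\alpha}$, and measure each qubit in a uniformly random Pauli basis. The
outcome $\bm\beta$ has probability
\begin{equation}
P_{\cE}(\bm\beta\,|\,\bm\alpha)=3^{-N}\Tr[\rho_{\bm\beta}\,\cE(\rho_{\bm\alpha})].
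\end{equation}
The data set consists of $M$ independent shots. Errors are measured in the diamond
norm, which bounds the trace-norm error of the output for every input, including
inputs entangled with a reference. In particular, it bounds the distance between the
Choi states. Fidelities are in the squared convention.

The qubits are the vertices of a known graph. The channel $\cE$ is a circuit with at
most $D$ layers. Each layer consists of non-overlapping \emph{gates}, which are
arbitrary completely positive (CP) and trace-preserving (TP) maps on a vertex or an
edge. Noise and crosstalk are part of the gates or form layers of their own. Neither
the gates nor their positions are known. Let $V_r(j)$ be the set of qubits within
distance $r$ of qubit $j$. Our bounds depend on two local quantities,
\begin{equation}
b=\max_j|V_{3D}(j)|,\qquad
\kappa=\max_j\prod_{\cG\text{ inside }V_{3D}(j)}\dn{\cG^{-1}},
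\label{eq:kappa}
\end{equation}
where the product runs over the gates of $\cE$. Every factor is at least 1, and a
unitary circuit has $\kappa=1$. Amplitude damping with decay probability $\gamma<1$
contributes at most $(1+\gamma)/(1-\gamma)$. For bounded depth, degree and inverse
norms, $b$ and $\kappa$ do not grow with $N$.

We say that $\cE$ has a \emph{noise floor} $p\in(0,1)$ if one of its layers, at any
position, is $\cN_p^{\otimes N}$, where $\cN_p(X)=(1-p)X+p\Tr(X)I/2$. This is less
special than it looks. A single-qubit gate with a full-rank Choi matrix factors as
$(\cG\cN_p^{-1})\cN_p$, and the first factor is CP for small $p$ by continuity. The
same applies to two-qubit gates. Hence any layer that covers all qubits with gates of
uniformly full Kraus rank supplies a floor. Thermal relaxation at nonzero temperature
is an example.

\medskip
{\bf Tensor-network reconstruction.}
The reconstruction has three steps. First, for each qubit $j$ we estimate the
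\emph{window channel} from the inputs in $V_{2D}(j)$ to the outputs in $V_D(j)$,
\begin{equation}
\cR_j(X)=\Tr_{V_D(j)^c}\,\cE(X\otimes\omega).
\end{equation}
Here and below $\omega$ is the maximally mixed state of the remaining qubits. We use
process shadows~\cite{HKP,Kunjummen,Levy}. With
$s_{\bm\alpha}=\bigotimes_{k\in V_{2D}(j)}(3\rho_{\alpha_k}-I)$ and
$s_{\bm\beta}=\bigotimes_{k\in V_{D}(j)}(3\rho_{\beta_k}-I)$, we average the map
\begin{equation}
X\longmapsto 2^{|V_{2D}(j)|}\,\Tr(s_{\bm\alpha}X)\,s_{\bm\beta}
\label{eq:snapshot}
\end{equation}
over the data. Calling the average $\overline{\cR}_j$, we make it TP by setting
$\hR_j(X)=\overline{\cR}_j(X)+[\Tr X-\Tr\overline{\cR}_j(X)]\,\omega$.

Second, we call the system register $A$ and introduce a copy $B$, which exists only
in the classical description. Let $\cS_j$ be the channel that swaps $A_j$ and $B_j$. We
compute
\begin{equation}
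\hY_j=(\hR_j\otimes\id_{B_j})\;\cS_j\;(\hR_j^{+}\otimes\id_{B_j}),
\label{eq:Yhat}
\end{equation}
where $\hR_j^{+}$ is the Moore--Penrose pseudoinverse. The map $\hY_j$ acts on $B_j$ and
on the qubits $V_D(j)$ of $A$.

Third, we color the qubits so that the balls $V_{3D}(j)$ of each color are disjoint. A
greedy coloring uses $K\le b^2$ colors, since $|V_{6D}(j)|\le b^2$. We number the
qubits color by color and output
\begin{equation}
\hE(\rho)=\Tr_B\big[\hY_N\cdots\hY_1(\omega_A\otimes\rho_B)\big].
\label{eq:Ehat}
\end{equation}
This is a network of $K$ layers of local tensors, so its bond dimension is bounded
independently of $N$. Computing the tensors takes $2^{O(b)}NM$ arithmetic operations
and involves no optimization.

The reason for Eq.~\eqref{eq:Ehat} is that exact windows give
$\hY_j=\cE_A\cS_j\cE_A^{-1}$. The product of these maps exchanges the two registers,
applies $\cE$ to the input, and applies $\cE^{-1}$ to the dummy state $\omega$. The
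unphysical map $\cE^{-1}$ preserves the trace, so it disappears when $B$ is traced out.

\medskip
{\bf Performance guarantees.}
Let $0<\varepsilon\le1$ and $0<\delta\le1/2$. All proofs are in the Supplementary
Material.

\begin{theorem}[Invertible noise]\label{thm:general}
For every circuit with $\kappa<\infty$, a number of shots
\begin{equation}
M=2^{O(b)}\kappa^{8}\,\frac{N^2}{\varepsilon^2}\log\frac1\delta
\end{equation}
suffices for $\dn{\hE-\cE}\le\varepsilon$ with probability at least $1-\delta$.
\end{theorem}

There is no noise threshold: the noise strength affects the prefactor, but not the
exponent of $N$. The theorem covers the circuit families simulated in
Ref.~\cite{Torlai}, at every system size. For unitary circuits on a known graph it
also removes the factor $\log N$ from the bound of Ref.~\cite{Huang}. On a chain with
$\dn{\cG^{-1}}\le e^{\gamma}$ for all gates, $b\le6D+1$ and $\kappa\le e^{\gamma bD}$. The
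cost then stays polynomial up to depth $D=O(\log N)$, provided $\gamma D=O(1)$.

The estimate in Theorem~\ref{thm:general} is TP but need not be CP. A noise floor
removes this defect and saves a factor $N$.

\begin{theorem}[Noise floor]\label{thm:floor}
If in addition $\cE$ has a noise floor $p$, then
\begin{equation}
M=(2b/p)^{O(b)}\kappa^{14}\,\frac{N}{\varepsilon^2}\log\frac1\delta
\end{equation}
shots suffice for the following to hold with probability at least $1-\delta$. The map
$\hE$ is CP and TP, and $\dn{\hE-\cE}\le\varepsilon$. For every input, with any
reference system, the outputs of $\hE$ and $\cE$ have fidelity at least
$1-\varepsilon^2$.
\end{theorem}

The estimator is the same in both theorems and does not use $p$. Without a floor,
coherent errors on different qubits can add linearly. With a floor, each local error
can be absorbed into the bias of an independent coin, and such biases add in
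quadrature. Both rates are optimal.

\begin{theorem}[Lower bounds]\label{thm:lower}
Consider protocols that reach diamond-norm error $\varepsilon\le1/512$ with probability
at least $2/3$.
\begin{enumerate}
\item[(a)] A protocol that measures after each use of $\cE$ and keeps only classical
memory needs $\Omega(N^2/\varepsilon^2)$ uses, even for depth-1 unitary circuits. It may
use entangled inputs, ancillas, global measurements and adaptivity.
\item[(b)] For every floor $p\le1/2$, any quantum protocol needs
$\Omega(N/\varepsilon^2)$ uses, even for depth-2 circuits with $\dn{\cG^{-1}}=O(1)$.
\item[(c)] Let $32N\le g\le\infty$. For depth-3 circuits on a chain with
$\dn{\cG^{-1}}\le g$, any estimator based on random Pauli shots needs
$M\ge\frac13(3^{-N}+8N/g)^{-1}$.
\end{enumerate}
\end{theorem}

Part (c) shows that a polynomial dependence on $\kappa$ cannot be avoided. For
$g=\infty$ the hard channels are LPDOs of constant bond and Kraus dimension. A small
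bond dimension alone therefore cannot justify tomography from these data.

Our last result connects the analysis to variational fitting, and lifts the
requirement of a known graph. The cost function of Ref.~\cite{Torlai} is the divergence
$D_{KL}=\mathbb{E}_{\bm\alpha}\,\mathrm{KL}\big(P_{\cE}(\cdot|\bm\alpha)\,\|\,P_{\cF}(\cdot|\bm\alpha)\big)$
between the circuit and a model $\cF$.

\begin{theorem}\label{thm:ext}
Fix $D$, $b$, $\kappa$ and, if there is a floor, $p$. Constants below depend only on
these.
\begin{enumerate}
\item[(a)] Every circuit $\cF$ with at most $D$ layers on the same graph, invertible or
not, satisfies $\dn{\cF-\cE}\le C\sqrt{N D_{KL}}$. If $\cE$ has a floor, then
$\dn{\cF-\cE}\le C\sqrt{D_{KL}}$.
\item[(b)] On a chain, the diamond-norm bounds of Theorems~\ref{thm:general} and
\ref{thm:floor} are attained, with the same order of $M$ and in time $NM^{O(D^2)}$, by a
depth-$D$ circuit of CP and TP gates. Its Choi matrix is an LPDO with bond and Kraus
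dimensions $2^{O(D)}$.
\item[(c)] If all gates are unitary, rounding each $\hY_j$ to a unitary channel gives
process fidelity at least $1-\varepsilon$, with probability at least $1-\delta$, from
$O(N\varepsilon^{-1}\log(1/\delta))$ shots.
\item[(d)] Suppose that the gates act on arbitrary unknown pairs of qubits, with a
known constant bound on $\dn{\cG^{-1}}$. Then a polynomial-time algorithm attains the
conclusions of Theorems~\ref{thm:general} and \ref{thm:floor}, with $\log(1/\delta)$
replaced by $\log(N/\delta)$.
\end{enumerate}
\end{theorem}

Part (a) says that, for circuit models, a small value of the training objective
implies a small worst-case error. Part (c) and Theorem~\ref{thm:floor} give a number of
shots linear in $N$ at fixed process fidelity, the scaling that was observed
numerically in Ref.~\cite{Torlai}.

\medskip
{\bf Conclusions.}
Random Pauli data determine a shallow circuit of invertible noisy gates in diamond
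norm, in any geometry of bounded degree. The optimal number of shots is
$\Theta(N^2/\varepsilon^2)$ in general and $\Theta(N/\varepsilon^2)$ with a noise floor.
One closed-form tensor network attains both rates.

The results have limits. The prefactors are exponential in the light-cone volume, and
we do not claim that our bounds give practical shot counts. Preparations and
measurements are taken to be ideal, and the circuit has no hidden environment that
persists between layers. Ref.~\cite{LiuWild} needs no circuit structure, so its class
of channels is not contained in ours. We also prove nothing about the convergence of
gradient descent. Finally, beyond one dimension our estimate of a noisy circuit is a
network of linear maps, whose individual tensors need not be CP. Whether a circuit of
physical gates can be found efficiently in that case remains open.

\section*{Supplementary Material}
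We first collect the facts on circuits that we need. We then analyze the
reconstruction, and finally prove the lower bounds.

\section{Quantum Channels}

For a linear map $\Phi$, $\dn\Phi$ is the completely bounded trace norm. It is
submultiplicative, unchanged by tensoring with the identity, and equal to 1 for
channels~\cite{Watrous}. We write $\|\Phi\|_{2\to2}$ and $\|\Phi\|_F$ for the operator and
Frobenius norms of the matrix of $\Phi$ in orthonormal Pauli bases. If $\Phi$ has at most
$b$ input and $b$ output qubits, the inequalities
$\|X\|_2\le\|X\|_1\le\sqrt{\dim}\,\|X\|_2$ give
\begin{equation}
\dn\Phi\le2^b\|\Phi\|_{2\to2}\le2^b\|\Phi\|_F,\qquad
\|\Phi\|_{2\to2}\le2^b\dn\Phi .
\label{eq:norms}
\end{equation}
We call a map \emph{admissible} if it preserves the trace and Hermiticity. Products
and inverses of admissible maps are admissible. Identity factors are omitted.

\subsection*{Light cones}

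For a set $W$ of qubits let $W^+=\bigcup_{k\in W}V_D(k)$. Let $\kappa(W)$ be the product
of $\dn{\cG^{-1}}$ over the gates that lie inside $V_D(k)$ for some $k\in W$. If
$W\subseteq V_{2D}(j)$, then $W^+\subseteq V_{3D}(j)$ and $\kappa(W)\le\kappa$.

\begin{lemma}\label{lem:cone}
Let $\cC$ be $\cE$, $\cE^{-1}$, or an initial sequence of layers of $\cE$.
\begin{enumerate}
\item[(i)] If $\Theta$ acts on $W$ and on some external systems, then $\cC\Theta\cC^{-1}$
acts on $W^+$ and the same external systems, and
$\dn{\cC\Theta\cC^{-1}}\le\kappa(W)\dn\Theta$.
\item[(ii)] $\Tr_{W^c}\cC=\cC_W\Tr_{(W^+)^c}$ for a map $\cC_W$ with
$\dn{\cC_W}\le\kappa(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), conjugate by one layer at a time. A gate that misses the current support
cancels against its inverse. The other gates enlarge the support by at most one edge.
Each surviving gate occurs once as $\cG$, with norm 1, and once as $\cG^{-1}$.
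For (ii), go backwards from the last layer of $\cC$. A gate or inverse gate all of whose
outputs are traced out can be deleted, because it is TP. What remains is the backward
light cone of $W$, which lies in $W^+$.
\end{proof}

\subsection*{Tensor networks for noisy circuits}

Define $\cY_j=\cE_A\cS_j\cE_A^{-1}$. By Lemma~\ref{lem:cone}(i) this admissible map acts
on $B_j$ and on the qubits $V_D(j)$ of $A$, and $\dn{\cY_j}\le\kappa$. Write
$\cS_{\le j}=\cS_j\cdots\cS_1$ and
$\cY_{\le j}=\cY_j\cdots\cY_1=\cE_A\cS_{\le j}\cE_A^{-1}$, and similarly with $<j$. All of
these maps are their own inverses.

\begin{lemma}\label{lem:exact}
The following hold.
\begin{enumerate}
\item[(i)] $\Tr_B\cY_{\le N}=\cE\,\Tr_A$, where on the right $\cE$ acts on the remaining
register.
\item[(ii)] $\cY_j\cR_j=\cR_j\cS_j$.
\item[(iii)] $\cR_j$ has a right inverse $\cT_j$ with $\dn{\cT_j}\le\kappa$.
\end{enumerate}
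In particular, Eqs.~\eqref{eq:Yhat} and \eqref{eq:Ehat} return $\cE$ when $\hR_j=\cR_j$
for all $j$.
\end{lemma}

\begin{proof}
(i) We have $\cY_{\le N}(X\otimes X')=\cE(X')\otimes\cE^{-1}(X)$, and $\cE^{-1}$ is TP.

(ii) Lemma~\ref{lem:cone}(ii) gives
\begin{equation}
\Tr_{V_D(j)^c}\,\cE=\cR_j\,\Tr_{V_{2D}(j)^c}.
\label{eq:window}
\end{equation}
Trace out the qubits of $A$ outside $V_D(j)$ in the identity $\cY_j\cE_A=\cE_A\cS_j$. This
trace commutes with $\cY_j$, and $\Tr_{V_{2D}(j)^c}$ commutes with $\cS_j$. Thus
$\cY_j\cR_j\Tr_{V_{2D}(j)^c}=\cR_j\cS_j\Tr_{V_{2D}(j)^c}$. The partial trace is surjective
and can be cancelled.

(iii) Put $\cT_j(X)=\Tr_{V_{2D}(j)^c}\,\cE^{-1}(X\otimes\omega)$. By
Eq.~\eqref{eq:window}, $\cR_j\cT_j(X)=\Tr_{V_D(j)^c}(X\otimes\omega)=X$. The norm bound is
Lemma~\ref{lem:cone}(ii) for $\cC=\cE^{-1}$ and $W=V_{2D}(j)$.

By (iii), $\cR_j\cR_j^+=\id$. Then (ii) gives $\cR_j\cS_j\cR_j^+=\cY_j$, and (i) gives the
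last claim.
\end{proof}

\section{Quantum process tomography}

Given admissible maps $\hR_j$ on the windows, we write
\begin{equation}
\eta_j=\|\hR_j-\cR_j\|_F,\qquad \eta^2=\sum_j\eta_j^2,\qquad
\zeta_j=\dn{\hY_j-\cY_j}.
\end{equation}

\subsection*{Estimation of the windows}

\begin{lemma}\label{lem:stat}
The estimates computed from $M$ shots are admissible. With probability at least
$1-\delta$,
\begin{equation}
\eta\le10^b\sqrt{N/M}\,\big(1+\sqrt{2\ln(1/\delta)}\big).
\end{equation}
\end{lemma}

\begin{proof}
For one qubit, $\sum_\alpha\rho_\alpha=3I$ and
$\sum_\alpha\Tr(\rho_\alpha X)\rho_\alpha=X+\Tr(X)I$. Hence
\begin{equation}
\tfrac13\sum_\beta\Tr(\rho_\beta X)(3\rho_\beta-I)=X,\qquad
\tfrac16\sum_\alpha\Tr[(3\rho_\alpha-I)X]\,\rho_\alpha=X/2 .
\end{equation}
By Eq.~\eqref{eq:window} and the first identity, the mean of $s_{\bm\beta}$ given
$\bm\alpha$ is $\cR_j(\bigotimes_{k\in V_{2D}(j)}\rho_{\alpha_k})$. By the second, the map
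\eqref{eq:snapshot} has mean $\cR_j$. Since $\Tr(3\rho_\alpha-I)^2=5$, its squared
Frobenius norm is $20^{|V_{2D}(j)|}5^{|V_D(j)|}\le100^b$.

The list of all $N$ maps from one shot is therefore a random vector of length at most
$L=10^b\sqrt N$. The error of its empirical mean has expected length at most $L/\sqrt M$.
Changing one shot changes that length by at most $2L/M$. By McDiarmid's
inequality~\cite{McDiarmid}, the length exceeds its expectation by $t$ with probability
at most $e^{-Mt^2/2L^2}$. Finally, the step from $\overline{\cR}_j$ to $\hR_j$ is the
orthogonal projection onto the affine space of TP maps. This space contains $\cR_j$, so
the error does not increase. Both steps preserve Hermiticity.
\end{proof}

\begin{lemma}\label{lem:local}
If $\hR_j$ is admissible and $\eta_j\le1/(2^{b+1}\kappa)$, then $\hR_j$ is surjective,
$\hY_j$ is admissible, and $\zeta_j\le2^{3b+2}\kappa^2\eta_j$.
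\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exact}(iii) and Eq.~\eqref{eq:norms}, $\cR_j$ has full row rank and
smallest singular value at least $1/(2^b\kappa)$. So $\hR_j$ has full row rank and
smallest singular value at least $1/(2^{b+1}\kappa)$. It follows that
$\hR_j\hR_j^+=\id$ and $\dn{\hR_j^+}\le2^{2b+1}\kappa$. The pseudoinverse is real in the
Pauli basis, and it is TP because $\Tr\hR_j^+(X)=\Tr\hR_j\hR_j^+(X)=\Tr X$. Thus $\hY_j$ is
admissible. By Lemma~\ref{lem:exact}(ii),
\begin{equation}
\hY_j-\cY_j=(\hR_j\cS_j-\cY_j\hR_j)\hR_j^+
=\big[(\hR_j-\cR_j)\cS_j-\cY_j(\hR_j-\cR_j)\big]\hR_j^+ .
\end{equation}
The norm of the right side is at most $(1+\kappa)\,2^b\eta_j\,2^{2b+1}\kappa$.
\end{proof}

\subsection*{Propagation of errors}

The maps $\cY_j$ are not contractions, so replacing them one by one in
Eq.~\eqref{eq:Ehat} would give a bound exponential in $N$. Instead we move every error
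to the input, where it is still local. The next two lemmas apply to any admissible maps
$\hY_j$ that act on $B_j$ and on the qubits $V_D(j)$ of $A$.

\begin{lemma}\label{lem:move}
There are Hermiticity-preserving maps $\Gamma_j$ with $\Tr\circ\,\Gamma_j=0$ and
$\dn{\Gamma_j}\le\kappa^2\zeta_j$, acting on the qubits $V_{3D}(j)$ of $A$ and
$V_{2D}(j)$ of $B$, such that
\begin{equation}
\hE(\rho)=\cE\Big(\Tr_A\big[(\id+\Gamma_N)\cdots(\id+\Gamma_1)(\omega_A\otimes\rho_B)\big]\Big).
\label{eq:moved}
\end{equation}
Consequently $\dn{\hE-\cE}\le\exp\big(\kappa^2\sum_j\zeta_j\big)-1$.
\end{lemma}

\begin{proof}
Let $\Delta_j=\hY_j-\cY_j$ and $\Gamma_j=\cY_{\le j}\Delta_j\cY_{<j}$. Since $\cY_{\le j}$ is
its own inverse, $\hY_j\cY_{<j}=\cY_{\le j}(\id+\Gamma_j)$. By induction,
\begin{equation}
\hY_N\cdots\hY_1=\cY_{\le N}\,(\id+\Gamma_N)\cdots(\id+\Gamma_1),
\end{equation}
and Lemma~\ref{lem:exact}(i) gives Eq.~\eqref{eq:moved}. The map $\Delta_j$ preserves
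Hermiticity and annihilates the trace, and so does $\Gamma_j$. To bound it, write
\begin{equation}
\Gamma_j=\cE_A\Big[\cS_j\,\cS_{<j}\big(\cE_A^{-1}\Delta_j\cE_A\big)\cS_{<j}\Big]\cE_A^{-1}.
\end{equation}
By Lemma~\ref{lem:cone}(i), the map in parentheses acts on $B_j$ and on $V_{2D}(j)$ in
$A$, with norm at most $\kappa\zeta_j$. Conjugation by $\cS_{<j}$ only exchanges some
qubits of $A$ with their copies. The map in brackets thus acts on the two copies of
$V_{2D}(j)$ and obeys the same norm bound. A second use of Lemma~\ref{lem:cone}(i) gives
the support and the norm of $\Gamma_j$.

All maps in Eq.~\eqref{eq:moved} other than the factors $\id+\Gamma_j$ are channels, and
setting every $\Gamma_j$ to zero gives $\cE$. Expanding the product yields
$\dn{\hE-\cE}\le\prod_j(1+\dn{\Gamma_j})-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $C_1=2^{3b+3}\kappa^4$ and suppose that $C_1\sqrt N\eta\le1$. Then
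Lemma~\ref{lem:local} applies to every $j$, and the Cauchy--Schwarz inequality gives
$\kappa^2\sum_j\zeta_j\le C_1\sqrt N\eta/2$. Since $e^x-1\le2x$ on $[0,1]$,
Lemma~\ref{lem:move} yields
\begin{equation}
\dn{\hE-\cE}\le C_1\sqrt N\,\eta\qquad\text{whenever }C_1\sqrt N\eta\le1 .
\label{eq:stab1}
\end{equation}
By Lemma~\ref{lem:stat}, the stated $M$ ensures $C_1\sqrt N\eta\le\varepsilon$ with
probability at least $1-\delta$.
\end{proof}

\subsection*{Complete positivity from a noise floor}

Writing nearby channels as different mixtures of the same channels is the classical
simulation method of quantum metrology~\cite{Demkowicz}. We apply it to overlapping
errors by giving each color its own share of the floor.

\begin{lemma}\label{lem:floor}
Suppose that $\cE$ has a floor $p$, and let $a_j$ be numbers with
$(4K/p)^{2b}\kappa^5\zeta_j\le a_j\le1$. Then $\hE$ is a channel. For every input, with
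any reference, the outputs of $\hE$ and $\cE$ have fidelity at least
$1-\frac12\sum_ja_j^2$. Moreover, $\dn{\hE-\cE}\le(2\sum_ja_j^2)^{1/2}$.
\end{lemma}

\begin{proof}
Write $\cE=\cE''\cN_p^{\otimes N}\cE'$ and put
$\Gamma_j'=\cE'_B\,\Gamma_j\,(\cE'_B)^{-1}$. By Lemma~\ref{lem:cone}(i), $\Gamma'_j$ acts on
the union $X_j$ of the two copies of $V_{3D}(j)$, and $\dn{\Gamma'_j}\le\kappa^3\zeta_j$. The
sets $X_j$ have at most $2b$ qubits and are disjoint within each color. Let $\cP_c$ be the
product of $\id+\Gamma'_j$ over the qubits $j$ of color $c$. The register $A$ is traced out
in Eq.~\eqref{eq:moved}, so we may depolarize it as well:
\begin{equation}
\hE(\rho)=\cE''\Big(\Tr_A\big[\cN_p^{\otimes2N}\,\cP_K\cdots\cP_1\big(\omega_A\otimes\cE'(\rho)_B\big)\big]\Big).
\label{eq:floor1}
\end{equation}

Choose $q$ with $(1-q)^K=1-p$, so that $q\ge p/K$. Set $\cL=\cN_q^{\otimes2N}$, and let
$\cL_j$ be the part of $\cL$ on $X_j$. Then $\cL^K=\cN_p^{\otimes2N}$, and telescoping gives
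\begin{equation}
\cL^K\cP_K\cdots\cP_1=\big(\cL^K\cP_K\cL^{-(K-1)}\big)\cdots\big(\cL^2\cP_2\cL^{-1}\big)\big(\cL\,\cP_1\big).
\label{eq:floor2}
\end{equation}
The factor of color $c$ is a tensor product. It acts on each $X_j$ of that color as
\begin{equation}
\cL_j+\Xi_j,\qquad \Xi_j=\cL_j^{\,c}\,\Gamma'_j\,\cL_j^{-(c-1)},
\end{equation}
and on every other qubit as $\cN_q$. Now $\cN_q^{-(c-1)}=\cN_q^{K-c+1}\cN_p^{-1}$, and the
gates $\cN_p$ are among those counted in Eq.~\eqref{eq:kappa}. Hence
$\dn{\cL_j^{-(c-1)}}\le\kappa^2$ and $\dn{\Xi_j}\le\kappa^5\zeta_j$.

The unnormalized Choi matrix of $\cN_q$ is at least $q/2$ times the identity. That of
$\cL_j$ is therefore at least $(q/2)^{2b}$ times the identity. The Choi matrix of $\Xi_j$ is
Hermitian, and its operator norm is at most $2^{2b}\dn{\Xi_j}\le a_j(q/2)^{2b}$. Since
$\Xi_j$ also annihilates the trace, both maps
\begin{equation}
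\cC_j^{\pm}=\cL_j\pm\Xi_j/a_j
\end{equation}
are channels. (If $a_j=0$, then $\Xi_j=0$ and we take $\cC_j^\pm=\cL_j$.) They satisfy
\begin{equation}
\cL_j+\Xi_j=\tfrac{1+a_j}2\,\cC_j^++\tfrac{1-a_j}2\,\cC_j^-,\qquad
\cL_j=\tfrac12\,\cC_j^++\tfrac12\,\cC_j^- .
\end{equation}

For $\bm s\in\{\pm1\}^N$, let $\cC_{\bm s}$ be the map obtained from
Eqs.~\eqref{eq:floor1} and \eqref{eq:floor2} by putting $\cC_j^{s_j}$ in place of each
$\cL_j+\Xi_j$. It is a composition of channels. Each $j$ occurs in exactly one factor, so
\begin{equation}
\hE=\sum_{\bm s}\Big(\prod_j\tfrac{1+s_ja_j}2\Big)\cC_{\bm s},\qquad
\cE=\sum_{\bm s}2^{-N}\,\cC_{\bm s}.
\end{equation}
Thus $\hE$ is a channel. For a fixed input, the two outputs arise by applying the same
channel to the two distributions of $\bm s$. By monotonicity, their fidelity is at least
the classical fidelity
\begin{equation}
\prod_j\Big(\frac{\sqrt{1+a_j}+\sqrt{1-a_j}}2\Big)^2
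=\prod_j\frac{1+\sqrt{1-a_j^2}}2\ \ge\ 1-\frac12\sum_ja_j^2 .
\end{equation}
The last claim follows from $\|\rho-\rho'\|_1\le2\sqrt{1-F(\rho,\rho')}$~\cite{Watrous}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
Let $C_2=(4b^2/p)^{2b}\,2^{3b+2}\kappa^7$. If $C_2\eta\le1$, Lemma~\ref{lem:local} lets us
take $a_j=C_2\eta_j$ in Lemma~\ref{lem:floor}. Then $\hE$ is a channel, all output
fidelities are at least $1-C_2^2\eta^2/2$, and
\begin{equation}
\dn{\hE-\cE}\le2C_2\,\eta\qquad\text{whenever }C_2\eta\le1 .
\label{eq:stab2}
\end{equation}
By Lemma~\ref{lem:stat}, the stated $M$ ensures $2C_2\eta\le\varepsilon$ with probability
at least $1-\delta$.
\end{proof}

\subsection*{Circuit models and the likelihood}

Let $\cF$ be any circuit with at most $D$ layers on the same graph. Denote its window
channels by $\cR_j^{\cF}$, and let $\eta_{\cF}^2=\sum_j\|\cR_j^{\cF}-\cR_j\|_F^2$.

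\begin{lemma}\label{lem:model}
$\dn{\cF-\cE}\le2C_1\sqrt N\eta_{\cF}$. If $\cE$ has a floor, then
$\dn{\cF-\cE}\le2C_2\eta_{\cF}$.
\end{lemma}

\begin{proof}
Two channels are at distance at most 2. We may therefore assume the condition in
Eq.~\eqref{eq:stab1} or Eq.~\eqref{eq:stab2}, respectively. These bounds hold for any
admissible $\hR_j$, so it suffices to show that the choice $\hR_j=\cR_j^{\cF}$ gives
$\hE=\cF$.

Each $\cR_j^{\cF}$ is surjective by Lemma~\ref{lem:local}. Replace every gate $\cG$ of $\cF$
by $(1-t)\cG+t\,\id$. The determinant of this map is a polynomial in $t$ that is nonzero
at $t=1$, so all gates are invertible except at finitely many $t\in[0,1]$. At the other
values the reconstruction is exact, by Lemma~\ref{lem:exact}. The pseudoinverse is
continuous at surjective matrices, so we can let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(a)]
Let $\pi_j$ and $\pi_j'$ be the distributions, under $\cE$ and $\cF$, of the labels
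$\bm\alpha$ on $V_{2D}(j)$ and $\bm\beta$ on $V_D(j)$. The windows $\cR_j$ and $\cR_j^{\cF}$
are the means of the map \eqref{eq:snapshot} under these distributions. That map has
Frobenius norm at most $10^b$, so Pinsker's inequality gives
\begin{equation}
\|\cR_j^{\cF}-\cR_j\|_F^2\le100^b\|\pi_j-\pi'_j\|_1^2\le2\cdot100^b\,\mathrm{KL}(\pi_j\|\pi'_j).
\end{equation}
Windows of one color have disjoint backward light cones. Their data are therefore
independent, under both $\cE$ and $\cF$. By additivity and data processing, their
divergences sum to at most $D_{KL}$. Hence $\eta_{\cF}^2\le2\cdot100^bK\,D_{KL}$, and
Lemma~\ref{lem:model} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(b)]
We use dynamic programming over a net, as in Ref.~\cite{Schuch}. Take a net of one- and
two-qubit channels with diamond-norm precision $M^{-1/2}$; it has $M^{O(1)}$ elements.
Assign each gate to its leftmost qubit. The gates assigned to one qubit form a variable
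with $M^{O(D)}$ values, and the condition that gates do not overlap couples only
neighboring variables. Each term of the loss $\sum_j\|\cR_j^{\cF}-\hR_j\|_F^2$ depends on at
most $4D+1$ consecutive variables. A sweep along the chain, which stores the best partial
loss for each value of the last $4D+1$ variables, finds a minimizer $\cF$ in time
$NM^{O(D^2)}$.

Rounding the gates of $\cE$ to the net changes each window by $O(M^{-1/2})$. The square
root of the minimum loss is thus at most $\eta+O(\sqrt{N/M})$, and
$\eta_{\cF}\le2\eta+O(\sqrt{N/M})$. Lemmas~\ref{lem:stat} and \ref{lem:model} give the
claimed sample sizes. To obtain the LPDO, dilate each gate with an environment of
dimension at most 16, attached to its leftmost qubit. Each site then carries at most $D$
environments, and each bond is crossed by at most $D$ gates.
\end{proof}

\subsection*{Process fidelity of unitary circuits}

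\begin{proof}[Proof of Theorem~\ref{thm:ext}(c)]
Here $\kappa=1$, and $\cY_j$ is a unitary channel whose normalized Choi matrix is a
projector $|y\rangle\langle y|$. The normalized Choi matrix of $\hY_j$ is Hermitian and
within $\zeta_j$ of it in operator norm. For $\zeta_j\le1/2$ its top eigenvalue is at least
$1-\zeta_j$. The eigenvalue equation then shows that the top eigenvector has a component
of length at most $2\zeta_j$ orthogonal to $|y\rangle$. Reshape this vector into a matrix
and take its polar factor. The polar factor is a nearest unitary in Frobenius norm, so
this step at most doubles the error. We replace $\hY_j$ by the resulting unitary channel.
By Lemma~\ref{lem:local}, the new errors satisfy $\zeta_j\le2^{O(b)}\eta_j$.

Now $\id+\Gamma_j=\cY_{\le j}\hY_j\cY_{<j}$ is conjugation by a unitary $U_j$ on $X_j$. Let
$\tau$ be the normalized trace, let $\|U\|_\tau^2=\tau(U^\dagger U)$, and choose phases so
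that $\tau(U_j)\ge0$. Comparing Choi states gives $2\sqrt{1-\tau(U_j)^2}\le\zeta_j$, so
$\tau(U_j)\ge1-\zeta_j^2/4$. The $U_j$ of color $c$ have disjoint supports, so their product
$U^{(c)}$ obeys
\begin{equation}
\|U^{(c)}-I\|_\tau^2=2-2\prod_{j\text{ of color }c}\tau(U_j)
\le\frac12\sum_{j\text{ of color }c}\zeta_j^2 .
\end{equation}
For $U=U^{(K)}\cdots U^{(1)}$, the triangle and Cauchy--Schwarz inequalities give
$\|U-I\|_\tau^2\le\frac K2\sum_j\zeta_j^2$. The process fidelity of $U$ with the identity is
$|\tau(U)|^2\ge2\operatorname{Re}\tau(U)-1=1-\|U-I\|_\tau^2$.

By Eq.~\eqref{eq:moved}, the Choi states of $\hE$ and $\cE$ are obtained from those of $U$
and of the identity by discarding the input and output of $A$ and applying $\cE$. This
cannot lower the fidelity. The process infidelity is therefore at most $2^{O(b)}\eta^2$,
and Lemma~\ref{lem:stat} completes the proof.
\end{proof}

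\subsection*{Unknown connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(d)]
The gates define an unknown graph of degree at most $D$. We let $b$ and $\kappa$ denote
known constant upper bounds for this graph. For sets with $|W|\le2b$ and $|Z|\le2b^2$, let
$\cR_{W,Z}(X)=\Tr_{W^c}\,\cE(X\otimes\omega_{Z^c})$. The inputs outside $Z$ average to
$\omega$, so the analogue of Eq.~\eqref{eq:snapshot} is an unbiased estimate of $\cR_{W,Z}$.
There are $N^{O(1)}$ such maps, each of constant size. By the concentration argument of
Lemma~\ref{lem:stat} and a union bound, $O(\nu^{-2}\log(N/\delta))$ shots give estimates
$\hR_{W,Z}$ that all have diamond-norm error at most $\nu$, with probability at least
$1-\delta$. As in Lemma~\ref{lem:exact}(ii), $\cY_j\cR_{W,Z}=\cR_{W,Z}\cS_j$ whenever
$W\supseteq V_D(j)$ and $j\in Z$.

For each $j$, search for a set $J$ with $|J|\le b$ and an admissible map $\cY$, acting on
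$B_j$ and on the qubits $J$ of $A$, such that
\begin{equation}
\dn{\cY}\le2\kappa,\qquad
\dn{\cY\hR_{W,Z}-\hR_{W,Z}\cS_j}\le3\kappa\nu
\quad\text{for all }W\supseteq J\text{ and }Z\ni j .
\end{equation}
For each $J$ this is a semidefinite program of polynomial size. The choice $J=V_D(j)$,
$\cY=\cY_j$ satisfies it with a margin. Given any solution, take $W=J\cup V_D(j)$ and
$Z=W^+$. Then $\dn{(\cY-\cY_j)\cR_{W,Z}}\le6\kappa\nu$. The construction in
Lemma~\ref{lem:exact}(iii) gives a right inverse of $\cR_{W,Z}$ with norm at most
$\kappa^{|W|}$. Hence $\dn{\cY-\cY_j}\le\zeta:=6\kappa^{2b+1}\nu$.

Next we remove the spurious qubits from $J$. For $k\in J$ define
$\Pi_k\Phi=\id_{A_k}\otimes\Tr_{A_k}\Phi(\omega_{A_k}\otimes\cdot\,)$. These operations
commute, preserve admissibility and do not increase the diamond norm. Also
$\Pi_k\cY_j=\cY_j$ for $k\notin V_D(j)$. Apply to $\cY$ every $\Pi_k$ for which
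$\dn{\Pi_k\cY-\cY}\le2\zeta$. This includes all $k\in J\setminus V_D(j)$. The result $\hY_j$
acts only on $B_j$ and $V_D(j)$, and $\zeta_j\le(2b+1)\zeta=O(\nu)$.

Finally, color the qubits greedily so that the maps $\hY_j$ of one color have disjoint
supports, using at most $b^2$ colors, and form Eq.~\eqref{eq:Ehat}. Maps of one color
commute. In the analysis we may thus refine this coloring by a coloring of the true
graph, which gives $K\le b^4$. Lemma~\ref{lem:move} with $\nu=\Theta(\varepsilon/N)$ and
Lemma~\ref{lem:floor} with $\nu=\Theta(\varepsilon/\sqrt N)$ prove the two claims.
\end{proof}

\section{Lower bounds}

Parts (a) and (b) of Theorem~\ref{thm:lower} use Assouad's method~\cite{Tsybakov}. Let
$\cE_{\bm s}$, $\bm s\in\{\pm1\}^N$, be a family of channels, and let $h$ denote Hamming
distance. Suppose that
\begin{equation}
\dn{\cE_{\bm s}-\cE_{\bm s'}}\le2\varepsilon\quad\Longrightarrow\quad h(\bm s,\bm s')\le N/16 .
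\label{eq:separation}
\end{equation}
Round the output of a successful protocol to the nearest $\cE_{\hat{\bm s}}$. Then
$\mathbb E\,h(\hat{\bm s},\bm s)\le\frac23\cdot\frac N{16}+\frac N3=\frac{3N}8$. Let $T$ be the
largest total variation distance between the records of the protocol for two strings with
$h=1$. For uniform $\bm s$, each sign is guessed wrongly with probability at least
$(1-T)/2$. It follows that $T\ge1/4$.

\subsection*{Protocols that measure after each use}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $U_{\bm s}=\bigotimes_je^{-is_j\theta Z_j/2}$ with $\theta=8\pi\varepsilon/N$, so that
$\theta N\le\pi/2$. At Hamming distance $h$, the unitary $U_{\bm s}^\dagger U_{\bm s'}$ has
eigenvalues $e^{\pm i\theta h}$. An equal superposition of the two eigenvectors shows that
the diamond distance is at least $2\sin(\theta h)\ge4\theta h/\pi=32\varepsilon h/N$. This
gives Eq.~\eqref{eq:separation}.

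For $h=1$, the two outputs for any purified input have overlap at least $\cos\theta$ in
modulus. Whatever the earlier outcomes, the two outcome distributions of a round
therefore have Bhattacharyya coefficient at least $\cos\theta$. By induction, the
coefficient of the full records after $M$ rounds is at least $\cos^M\theta$. Thus
$T^2\le1-\cos^{2M}\theta\le M\theta^2$, and $M\ge1/(16\theta^2)=\Omega(N^2/\varepsilon^2)$.
\end{proof}

\subsection*{Arbitrary protocols with a noise floor}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Put $u=32\varepsilon/\sqrt N$ and $\theta=4u/(1-p)\le1/2$. Let $\cE_{\bm s}$ flip qubit $j$ with
probability $f_j=(1+s_j\theta)/4\in[1/8,3/8]$ and then apply $\cN_p^{\otimes N}$. The inverse
of each bit-flip gate has norm $1/(1-2f_j)\le4$, and $\dn{\cN_p^{-1}}\le3$.

Any protocol with $M$ uses, coherent or not, can be simulated from $M$ independent flip
patterns. For $h=1$, the divergence between the distributions of one pattern is at most
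$(\theta/2)^2/(7/64)\le3\theta^2$. Pinsker's inequality gives $T^2\le\frac32M\theta^2$. Given
Eq.~\eqref{eq:separation}, we obtain $M\ge1/(24\theta^2)=\Omega(N/\varepsilon^2)$.

To check Eq.~\eqref{eq:separation}, input $|0\rangle^{\otimes N}$ and measure in the
computational basis. The outcomes $z_j$ are independent bits with means $m+s_ju$, where
$m=p/2+(1-p)/4$. On each of the $h\ge1$ sites where $\bm s$ and $\bm s'$ differ, draw a sign
$y_j$ with conditional mean $s_j(z_j-m)$. These signs are independent, with mean $u$ under
$\bm s$ and $-u$ under $\bm s'$. With $\lambda=h^{-1/2}$, the expectation of
$\sin(\lambda\sum_jy_j)$ in the two cases is
\begin{equation}
\pm\operatorname{Im}\,(\cos\lambda+iu\sin\lambda)^h .
\end{equation}
The power has modulus at least $\cos^h\lambda\ge1/2$. Its argument $h\arctan(u\tan\lambda)$
lies between $u\sqrt h/2$ and $2u\sqrt h\le1$, because $\lambda\le\tan\lambda\le2\lambda$ and
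$x/2\le\arctan x\le x$ on $[0,1]$. Its imaginary part is therefore at least $u\sqrt h/8$.
Since the sine is bounded by 1,
$\dn{\cE_{\bm s}-\cE_{\bm s'}}\ge u\sqrt h/4=8\varepsilon\sqrt{h/N}$, as required.
\end{proof}

\subsection*{Nearly singular gates}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
We use the familiar fact that a shallow channel circuit can hide a global parity (see,
e.g., Ref.~\cite{LiYeDeng}). For $s\in\{0,1\}$, the first layer resets qubit 1 to
$|s\rangle$ and the others to $|0\rangle$. Two more layers apply $X\otimes X$ with probability
$1/2$ on each edge of the chain. For every input, the output is
$(I+(-1)^sZ^{\otimes N})/2^N$. The two channels are at diamond distance 2. Their outcome
distributions agree unless all $N$ measurement bases are $Z$, so one shot has total
variation distance $3^{-N}$.

Each of the $2N-1$ gates satisfies $\cG^2=\cG$. For finite $g$, replace it by
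$\cG+t(\id-\cG)$ with $t=2/g$. This channel has inverse $\cG+(\id-\cG)/t$, whose norm is at
most $g$. Each circuit changes by at most $4Nt\le1/4$ in diamond norm. The two circuits thus
remain at distance at least $3/2$, while one shot has total variation distance at most
$3^{-N}+4Nt$. A successful estimator identifies $s$ with probability at least $2/3$, which
requires $M(3^{-N}+8N/g)\ge1/3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Chuang} I.~L. Chuang and M.~A. Nielsen, J. Mod. Opt. {\bf 44}, 2455 (1997).
\bibitem{Torlai} G. Torlai, C.~J. Wood, A. Acharya, G. Carleo, J. Carrasquilla, and
L. Aolita, Quantum process tomography with unsupervised learning and tensor networks,
Nat. Commun. {\bf 14}, 2858 (2023); arXiv:2006.02424.
\bibitem{Mangini} S. Mangini \emph{et al.}, Tensor network noise characterization for
near-term quantum computers, Phys. Rev. Research {\bf 6}, 033217 (2024).
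\bibitem{Fernandez} N.~M.~M. Fern\'andez \emph{et al.}, Development and experimental
implementation of noise characterisation techniques on a superconducting quantum
processor, arXiv:2610.18000.
\bibitem{Huang} H.-Y. Huang, Y. Liu, M. Broughton, I. Kim, A. Anshu, Z. Landau, and
J.~R. McClean, Learning shallow quantum circuits, in \emph{Proc. STOC 2024}, p.~1343;
arXiv:2401.10095.
\bibitem{LiuWild} Z. Liu and D.~S. Wild, Efficiently learning global quantum channels
with local tomography, PRX Quantum {\bf 7}, 043015 (2026); arXiv:2603.07037.
\bibitem{Crupi} M. Crupi, J.~I. Cirac, and F. Baccari, Efficient characterization of
coherent and correlated noise in layers of gates, PRX Quantum {\bf 6}, 040374 (2025).
\bibitem{LiCY} C. Li \emph{et al.}, Efficient noisy quantum state and process
tomography, arXiv:2603.01521.
\bibitem{Lewis} L. Lewis, E. Tang, and J. Wright, Learning the structure of open quantum
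systems, arXiv:2606.30358.
\bibitem{Mobus} T. M\"obus, T. Bergamaschi, D. Stilck Fran\c{c}a, and C. Rouz\'e, Robust
structure learning of $k$-local Lindbladians, arXiv:2606.23652.
\bibitem{Arad} I. Arad, Z. Chen, N. Guo, P. Rebentrost, and Z. Yu, Near-optimal learning
of local Lindbladians, arXiv:2606.20535.
\bibitem{Baumgratz} T. Baumgratz, D. Gross, M. Cramer, and M.~B. Plenio, Scalable
reconstruction of density matrices, Phys. Rev. Lett. {\bf 111}, 020401 (2013). This work
also reconstructs a tensor network from pseudoinverses of local data.
\bibitem{Fanizza} M. Fanizza, N. Galke, J. Lumbreras, C. Rouz\'e, and A. Winter, Learning
finitely correlated states: stability of the spectral reconstruction, arXiv:2312.07516.
\bibitem{Votto} M. Votto \emph{et al.}, Learning mixed quantum states in large-scale
experiments, Phys. Rev. Lett. {\bf 136}, 090801 (2026).
\bibitem{Hu} F. Hu \emph{et al.}, Learning and generating mixed states prepared by
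shallow channel circuits, arXiv:2604.01197.
\bibitem{LiYeDeng} W. Li, Q. Ye, and D.-L. Deng, Absence and presence of noise-robust
quantum learning advantage, arXiv:2612.11662.
\bibitem{Arrighi} P. Arrighi, V. Nesme, and R. Werner, Unitarity plus causality implies
localizability, J. Comput. Syst. Sci. {\bf 77}, 372 (2011).
\bibitem{HKP} H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. {\bf 16}, 1050 (2020).
\bibitem{Kunjummen} J. Kunjummen, M.~C. Tran, D. Carney, and J.~M. Taylor, Phys. Rev. A
{\bf 107}, 042403 (2023).
\bibitem{Levy} R. Levy, D. Luo, and B.~K. Clark, Phys. Rev. Research {\bf 6}, 013029
(2024).
\bibitem{Watrous} J. Watrous, \emph{The Theory of Quantum Information} (Cambridge
University Press, 2018).
\bibitem{McDiarmid} C. McDiarmid, On the method of bounded differences, in \emph{Surveys
in Combinatorics} (Cambridge University Press, 1989), p.~148.
\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, J. Ko{\l}ody\'nski, and M. Gu\c{t}\u{a}, The
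elusive Heisenberg limit in quantum-enhanced metrology, Nat. Commun. {\bf 3}, 1063 (2012).
\bibitem{Schuch} N. Schuch and J.~I. Cirac, Phys. Rev. A {\bf 82}, 012314 (2010).
\bibitem{Tsybakov} A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation}
(Springer, 2009), Sec.~2.7.
\end{thebibliography}

\end{document}
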